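# Optional Pólya trees in several dimensions: the exact supremum norm exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the supremum norm behaviour of Optional Pólya trees when the direction of each split is learnt from the data. For a density with Hölder regularities $\alpha_j\le 1$ in its relevant coordinates, the minimax rate is $n^{-r^*}$ up to logarithms, with $1/(2r^*)=1+\sum_j 1/(2\alpha_j)$. We show that for these trees the sum becomes a product: the rate is $n^{-r}$, with $1/(2r)=\prod_j(1+1/(2\alpha_j))$. A prior that knows neither the regularities nor the relevant coordinates attains this rate, even when the ambient dimension is much larger than $n$. Over dyadic Hölder balls the exponent cannot be improved in a broad family of priors that contains the usual ones. Over ordinary Hölder balls of order $\alpha<1$ the exponent is also exponentially small in the number of relevant coordinates. The sample size needed for a given uniform accuracy is therefore doubly exponential in that number. The same law holds for the density version of dyadic CART, and it limits the width of credible bands.

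## 1. Introduction

The Optional Pólya tree (OPT) of Wong and Ma [17] is a conjugate prior on densities built by recursive partitioning. In each box it decides at random whether to stop and, if not, which coordinate to split. This freedom of direction lets a tree ignore irrelevant variables and follow anisotropy. For integrated losses the benefit is well established, both for globally optimised trees [9, 4, 1, 8, 19] and for Bayesian trees [13, 14, 11].

Confidence bands require control of the supremum norm, where much less is known. Near-minimax posterior rates were proved for Bayesian CART by Castillo and Ročková [6], with spatial adaptation in [16], and for univariate OPTs by Castillo and Randrianarisoa [5]. The authors of [5] propose the multivariate case as a next step, in the hope that the sparsity of trees will mitigate the curse of dimensionality. The proofs in [5] identify a tree with a set of coefficients in a fixed Haar basis, which is impossible once directions depend on the data.

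For greedy trees, Cattaneo, Klusowski and Tian [7] showed that noise can create tiny cells and destroy uniform rates. Positive results impose constraints on the shape of cells [3], or a sufficient impurity decrease condition and further structural assumptions [18]. We know of no supremum norm rate over Hölder balls for a multivariate posterior, or a globally optimised tree, with free split directions.

We determine this rate. Let the density depend on a set $S$ of $s$ coordinates, with regularities $\alpha_j\in(0,1]$. Define $r$ and the minimax exponent $r^*$ by
$$
\frac1{2r}=\prod_{j\in S}\Big(1+\frac1{2\alpha_j}\Big),\qquad \frac1{2r^*}=1+\sum_{j\in S}\frac1{2\alpha_j}. \tag{1.1}
$$
Our results are the following.

1. An OPT with small split probability contracts in supremum norm at rate $n^{-r}$, up to powers of $\log n$ and of the logarithm of the ambient dimension. It adapts to $S$ and $\alpha$, and with probability tending to one it splits no irrelevant coordinate.
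2. Over dyadic Hölder balls, which have the same minimax rate as ordinary ones, the exponent $r$ cannot be improved. This holds for a family of priors that includes the default prior of [17] and the prior of [5] with random directions.
3. Over ordinary Hölder balls, $r$ is the exact exponent when $s=2$. When all $\alpha_j$ equal some $\alpha<1$, the best exponent decays exponentially in $s$.

For $s=1$ we have $r=r^*$, in agreement with [5]. For $s=10$ and $\alpha_j=1$, uniform accuracy $\epsilon$ over the dyadic ball requires about $\epsilon^{-115}$ observations, against $\epsilon^{-12}$ for a minimax procedure. Unlike in [7], the loss is not caused by noise or by greedy search. It is already present in the best penalised approximation of the true density.

Section 2 defines the priors and function classes. Section 3 states the rates and Section 4 treats credible bands. Section 5 discusses limitations, and Section 6 contains the proofs.

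## 2. Multivariate Optional Pólya trees

### 2.1 Boxes and trees

We observe $X=(X_1,\dots,X_n)$, i.i.d. with density $f_0$ on $[0,1)^d$, and write $E_{f_0}$ for the expectation.

A *box* $A$ is a product of $d$ dyadic intervals. It has sides $h_j(A)$, volume $|A|$ and depth $\log_2(1/|A|)$. A *tree on $A$* is obtained from $A$ by finitely many successive halvings of a box along one coordinate. The boxes met in the process are its *nodes*, and the final ones are its *leaves*. We write $|T|$ for the number of leaves and $T_B$ for the subtree at a node $B$.

As in [5], depth is limited to $L=\lfloor\log_2(n/\log^2n)\rfloor$. A box is *admissible* if its depth is at most $L$, and a tree is admissible if all its nodes are.

### 2.2 Prior distribution

Starting from $[0,1)^d$, a node $A$ of depth less than $L$ is split along $j$ with probability $p_j(A)$. It is a leaf with probability $1-p(A)$, where $p=\sum_jp_j$. At each split the mass is shared according to an independent $\mathrm{Beta}(a,a)$ variable, with $a>0$ fixed. The random density $f$ is constant on each leaf.

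The upper bound concerns the prior $\Pi_\lambda$ defined by $p_j(A)=e^{-\lambda}/d$. The lower bounds hold under the following condition.

**Condition (P).** There are $b_n=n^{o(1)}$ and an integer $l_0=l_0(n)\geq 0$ with $2^{l_0}\le b_n$ such that, for every box $A$ of depth less than $L$:

- $p_j(A)\ge e^{-b_n}$ for all $j$;
- $p(A)\le1/2$ if the depth of $A$ is at least $l_0$.

With uniformly chosen directions, (P) covers the default $p=1/2$ of [17]. It covers $p(A)=\Gamma^{-\mathrm{depth}(A)}$ for any $\Gamma>1$, with or without the flat initialisation of [5]. It also covers $\Pi_\lambda$ for $\log 2\le\lambda=n^{o(1)}$.

### 2.3 Posterior distribution

Let $N_B$ be the number of observations in $B$, and let $\pi_A$ be the prior law of the subtree at a node $A$. For a tree $T$ on $A$ put
$$
\nu_A(T)=\prod 2^{N_B}\,\frac{\mathrm B(a+N_{B'},a+N_{B''})}{\mathrm B(a,a)},
$$
where the product runs over the splits $B=B'\cup B''$ of $T$.

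We use two conjugacy properties from [17]. Given that $A$ is a node, the posterior law $\Pi_A$ of the subtree at $A$ is proportional to $\pi_A\nu_A$. Given the tree, the mass fractions are independent $\mathrm{Beta}(a+N_{B'},a+N_{B''})$ variables.

An admissible tree has at most $n$ nodes for large $n$. Hence, for any sets $\mathcal S_A$ of trees,
$$
\Pi[\,T_A\in\mathcal S_A\text{ for some node }A\mid X]\le n\max_A\Pi_A(\mathcal S_A). \tag{2.1}
$$

### 2.4 Function spaces

Fix $K>0$ and $0<\mu\le1/2$. Let $S\subset\{1,\dots,d\}$ have $s\ge1$ elements, and let $\alpha\in(0,1]^S$. The class $\mathcal F(\alpha,K,\mu)$ consists of the densities $\mu\le f\le1/\mu$ that depend only on $(x_j)_{j\in S}$ and satisfy
$$
|f(x)-f(x')|\le K|x_j-x_j'|^{\alpha_j}\quad\text{whenever $x,x'$ differ only in coordinate $j\in S$.}
$$
The *dyadic* Hölder ball $\mathcal F^{\rm dy}(\alpha,K,\mu)\supset\mathcal F(\alpha,K,\mu)$ is defined in the same way, with $|x_j-x_j'|$ replaced by the length of the smallest dyadic interval containing $x_j$ and $x_j'$. For $d=1$ this amounts to the bound $|f_{lk}|\lesssim2^{-l(\alpha+1/2)}$ on Haar coefficients, which drives the analyses of [5, 6].

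Both classes have minimax supremum norm rate $(\log n/n)^{r^*}$. The lower bound for the smaller class is classical (see [12]), and a regular dyadic histogram with suitable sides attains it on the larger one.

## 3. Posterior contraction rates

### 3.1 Upper bound

**Theorem 3.1.** *Fix $s,\alpha,K,\mu$, and let $d=d_n\ge s$ be arbitrary. Suppose $\lambda=\lambda_n$ satisfies*
$$
\frac{\lambda}{\log^3n\,\log(2d)}\to\infty,\qquad \varepsilon_n:=\sqrt{\log n}\,\Big(\frac\lambda n\Big)^{r}\to0 .
$$
*Then, for $M$ large enough, uniformly in $S$ and $f_0\in\mathcal F^{\rm dy}(\alpha,K,\mu)$,*
$$
E_{f_0}\Pi_\lambda\big[\|f-f_0\|_\infty>M\varepsilon_n\mid X\big]\to0,\qquad
E_{f_0}\Pi_\lambda\big[T\text{ splits some }j\notin S\mid X\big]\to0 .
$$

The choice $\lambda=\log^4n\,\log(2d)$ requires no knowledge of $f_0$. It gives a polynomial rate as long as $\log d\le n^{1-c}$ for some $c>0$.

### 3.2 Lower bounds

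**Theorem 3.2.** *Let $d$ be fixed, let $s\ge2$, and let $\Pi$ satisfy* (P). *Consider one of the following cases.*

(a) *$\mathcal G=\mathcal F^{\rm dy}(\alpha,K,\mu)$ and $\rho=r$.*

(b) *$s=2$, $\mathcal G=\mathcal F(\alpha,K,\mu)$ and $\rho=r$.*

(c) *All $\alpha_j$ equal $\alpha<1$, $\mathcal G=\mathcal F(\alpha,K,\mu)$ and $\rho=\frac12(1-\gamma)^{s-2k}$. Here $k$ is any integer with $2\alpha/(1-\alpha)<k\le s/2$, and*
$$
\gamma=\frac2{k+4}\min\Big\{\frac1{1+2\alpha},\ 1-\frac{\alpha(k+2)}k\Big\}>0 .
$$
*Then for every $\delta>0$ there are densities $f_{0,n}\in\mathcal G$ such that*
$$
E_{f_{0,n}}\Pi\big[\|f-f_{0,n}\|_\infty\le n^{-\rho-\delta}\mid X\big]\to0. \tag{3.1}
$$
*In case* (a) *there is also a single $f_0\in\mathcal G$ for which* (3.1) *holds along a subsequence, for every $\delta>0$.*

Define the *exponent* of a prior on $\mathcal G$ as the supremum of the $\rho$ such that $\sup_{f_0\in\mathcal G}E_{f_0}\Pi[\|f-f_0\|_\infty>n^{-\rho}\mid X]\to0$. The two theorems give the following.

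**Corollary 3.3.** *For fixed $d$ and $s\ge2$, the best exponent among priors satisfying* (P) *equals $r$ on $\mathcal F^{\rm dy}(\alpha,K,\mu)$. It also equals $r$ on $\mathcal F(\alpha,K,\mu)$ when $s=2$. If all $\alpha_j=\alpha<1$, there are constants $c_1,c_2>0$, depending only on $\alpha$, such that for large $s$ the best exponent on $\mathcal F(\alpha,K,\mu)$ lies between $e^{-c_1s}$ and $e^{-c_2s}$.*

Informally, the product arises as follows. Faint features can make it profitable to cut a slab of width $n^{-1/(1+2\alpha_1)}$ in direction 1 before any other direction is refined. A sibling of this slab then becomes a node as well. It contains only $n^{2\alpha_1/(1+2\alpha_1)}$ observations, and it must learn the other directions from these alone. Repeating this in each direction multiplies the exponents. Theorem 3.1 says that nothing worse can happen.

### 3.3 Penalised trees

Let $\hat T$ maximise $\sum_BN_B\log\{N_B/(n|B|)\}-\lambda|T|$ over admissible trees, where the sum runs over the leaves. Let $\hat f$ be the empirical histogram on $\hat T$. This is the density analogue of dyadic CART [9, 4].

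**Theorem 3.4.** *Under the assumptions of Theorem 3.1, $\|\hat f-f_0\|_\infty\le M\varepsilon_n$ with probability tending to one. Suppose instead that $d$ is fixed and $C\log n\le\lambda=n^{o(1)}$, with $C$ large. Then in each case of Theorem 3.2, $\|\hat f-f_{0,n}\|_\infty>n^{-\rho-\delta}$ with probability tending to one.*

## 4. Uncertainty quantification

In one dimension, OPT credible bands can cover $f_0$ with near-minimax width [5]. With free directions this fails over Hölder balls, even if $\alpha$ is known.

**Corollary 4.1.** *In the setting of Theorem 3.2, fix $\beta>0$ and let $\mathcal C_n$ be any data-dependent set with $\Pi[\mathcal C_n\mid X]\ge\beta$. Then*
$$
P_{f_{0,n}}\big[f_{0,n}\in\mathcal C_n,\ \mathrm{diam}_\infty(\mathcal C_n)\le n^{-\rho-\delta}\big]\to0 .
$$

Indeed, on this event the posterior probability in (3.1) is at least $\beta$.

Conversely, under $\Pi_\lambda$ the band of radius $2M\varepsilon_n$ around $\hat f$ has credibility and coverage tending to one, by Theorems 3.1 and 3.4. So for known $\alpha$, the smallest width of an honest OPT credible band over $\mathcal F^{\rm dy}$ is $n^{-r+o(1)}$.

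## 5. Discussion

The sparsity of trees does help in supremum norm, since irrelevant coordinates cost only a power of $\log d$. Among the relevant coordinates, however, the freedom of direction greatly worsens the curse of dimensionality. A posterior compares partitions through likelihood, which is an integrated criterion, and a single partition must serve every feature of $f_0$. A related tension between the likelihood and the supremum norm is studied in [10].

Four points remain open.

- The lower bounds cover the priors of [17] and [5], but the upper bound needs a smaller split probability. We do not know whether those priors attain $r$.
- On ordinary Hölder balls with $s\ge3$ we do not have the exact exponent, and case (c) excludes $\alpha=1$.
- The results concern posterior draws and penalised trees. They do not cover the posterior mean or non-dyadic splits.
- Condition (P) excludes priors that split the coordinates in a fixed order, and it does not cover forests.

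## 6. Proof of the main results

Constants $c,C$ may change from line to line. They depend only on $a,\mu,K,\alpha$, and on $d$ when $d$ is fixed. Comparing a tree with a locally modified one follows [6, 5], and optimal subtrees are used as in the dynamic programme of [9].

### 6.1 The marginal likelihood

Let $\mu\le f_0\le1/\mu$ and put $\ell=\log n\,\log(2d)$. There are at most $(2d)^{L+1}\le e^{C\ell}$ admissible boxes.

Write $P_B=\int_Bf_0$ and $\bar f_B=P_B/|B|$. For a tree $T$ on $A$, let $f_T$ equal $\bar f_B$ on each leaf $B$. With $\mathbb G(h)=\sum_ih(X_i)-n\int hf_0$, set
$$
\mathcal L(T)=n\int_Af_0\log\frac{f_0}{f_T},\qquad \mathcal Z(T)=\mathbb G\Big(1_A\log\frac{f_T}{f_0}\Big).
$$
Both quantities are additive over leaves. We identify a box with the tree having that box as its only leaf.

We have $\mathcal L(T)\asymp n\|f_0-f_T\|_2^2\asymp n\|\log f_0-\log f_T\|_2^2$, with norms taken on $A$. If $T'$ refines $T$, then
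$$
\mathcal L(T)-\mathcal L(T')\asymp n\|f_{T'}-f_T\|_2^2\asymp n\|\log f_{T'}-\log f_T\|_2^2. \tag{6.1}
$$
The common refinement $T\vee T'$ of two trees on $A$ is a tree with at most $|T||T'|$ leaves.

Take any deterministic family of at most $e^{C\ell}$ functions bounded by $C$. By Bernstein's inequality, with probability $1-o(1)$ all its members satisfy
$$
|\mathbb G(h)|\le C\big(\sqrt{\ell n}\,\|h\|_2+\ell\big). \tag{6.2}
$$
By the binomial Chernoff bound, with probability $1-o(1)$ all admissible boxes satisfy
$$
0\le\Delta_B:=N_B\log\frac{N_B}{nP_B}-N_B+nP_B\le C\ell. \tag{6.3}
$$
We work on these events, whose probabilities tend to one uniformly in $f_0$. Put
$$
W_A(T)=\nu_A(T)\Big/\prod_{X_i\in A}\frac{f_0(X_i)}{\bar f_A}.
$$
Then $\Pi_A\propto\pi_AW_A$. Conditionally on which observations fall in $A$, the variable $W_A(T)$ is a likelihood ratio, so $E_{f_0}W_A(T)=1$.

**Lemma 6.1.** *Uniformly over admissible trees, $\log W_A(T)=-\mathcal L(T)+\mathcal Z(T)+O(\ell|T|)$. Also $|\mathcal Z(T)|\le\mathcal L(T)/2+C\ell|T|$.*

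*Proof.* Each Beta ratio in $\nu_A(T)$ equals $E[Y^{N_{B'}}(1-Y)^{N_{B''}}]$ with $Y\sim\mathrm{Beta}(a,a)$. It is at most the value of the integrand at $\hat y=N_{B'}/N_B$. It is at least $n^{-C}$ times that value, as one sees by restricting $Y$ to $\{(n\hat y+u)/(n+1):1/4\le u\le3/4\}$. Therefore
$$
\log\nu_A(T)=\sum_{B\text{ leaf}}N_B\log\frac{N_B}{|B|}-N_A\log\frac{N_A}{|A|}+O(|T|\log n). \tag{6.4}
$$
It follows that
$$
\log W_A(T)=\sum_{X_i\in A}\log\frac{f_T}{f_0}(X_i)+\sum_{B\text{ leaf}}\Delta_B-\Delta_A+O(|T|\log n).
$$
The first sum equals $\mathcal Z(T)-\mathcal L(T)$, and (6.3) bounds the terms $\Delta$. For the second claim, (6.2) gives $|\mathcal Z(B)|\le\mathcal L(B)/2+C\ell$ for each admissible box, and we sum over leaves. ∎

### 6.2 Proof of Theorem 3.1

Let $\mathrm{osc}_j(A)$ be the supremum of $|f_0(x)-f_0(x')|$ over $x,x'\in A$ that differ only in coordinate $j$. The following description of posterior trees needs no smoothness.

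**Proposition 6.2.** *Let $\lambda/(L^2\ell)\to\infty$ and $\mu\le f_0\le1/\mu$. There is $c_0>0$ such that, with expected $\Pi_\lambda[\cdot\mid X]$-probability tending to one, every node $A$ of $T$ satisfies:*

(i) *$\mathcal L(T_A)-\mathcal L(T')\le2\lambda|T'|$ for every tree $T'$ on $A$;*

(ii) *if $A$ is split along $j$, then $n|A|\,\mathrm{osc}_j(A)^2>c_0\lambda$.*

We first deduce the theorem. By (ii), no coordinate outside $S$ is split. Put $m=n/\lambda$, $q_j=2\alpha_j/(1+2\alpha_j)$ and $q_J=\prod_{j\in J}q_j$, so that $q_S=2r$.

*Shape of the leaves.* We claim that for every leaf $B$ and every $J\subset S$,
$$
m\prod_{j\in J}h_j(B)\ge c\,m^{q_J}. \tag{6.5}
$$
Directions that are never split on the path to $B$ can be discarded. Order the others as $j_1,j_2,\dots$ according to the time of their last split on that path. Let $m_0=m$ and $m_i=m_{i-1}h_{j_i}(B)$.

At the last split along $j_i$, the sides in directions $j_1,\dots,j_{i-1}$ are already final. Hence (ii) and the Hölder condition give $m_{i-1}h_{j_i}(B)^{1+2\alpha_{j_i}}\ge c$. Thus $m_i\ge c\,m_{i-1}^{q_{j_i}}$, and (6.5) follows.

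*Bias.* Let $x$ belong to a leaf $B$. For $j\in S$, let $\beta_j$ be the largest dyadic number with $\beta_j^{\alpha_j}\le\varepsilon_n$. Let $Q\subset B$ be the box containing $x$ whose sides are $\min(h_j(B),\beta_j)$ for $j\in S$ and $1$ otherwise. Then $|f_0(x)-\bar f_Q|\le sK\varepsilon_n$.

Some tree on $B$ with at most $C\log n$ leaves has $Q$ as a leaf. By (i) and (6.1),
$$
(\bar f_Q-\bar f_B)^2\le\frac{C\log n}{m|Q|}.
$$
Put $J=\{j\in S:h_j(B)\le\beta_j\}$ and $\sigma=\sum_{j\in S\setminus J}1/(2\alpha_j)$. By (6.5), $m|Q|\ge c\,m^{q_J}\varepsilon_n^{2\sigma}$. Since $1+\sigma\le1/q_{S\setminus J}$, we also have $\varepsilon_n^{2+2\sigma}\ge m^{-q_J}\log n$. Hence $|\bar f_Q-\bar f_B|\le C\varepsilon_n$, and so $\|f_T-f_0\|_\infty\le C\varepsilon_n$.

*Heights.* By (6.5), every node has $n|A|\ge c\lambda m^{2r}\gg\ell$. Then (6.3) gives $N_A=nP_A\{1+O(\sqrt{\ell/(n|A|)})\}$.

A $\mathrm{Beta}(u,v)$ variable is sub-Gaussian with variance proxy at most $1/(4(u+v+1))$ [15]. Take a union bound over the at most $n$ splits. With posterior probability $1-o(1)$, the mass fraction passed from a node $A$ to its child $A'$ equals $(P_{A'}/P_A)\{1+O(\sqrt{\ell/(n|A|)})\}$ at every split.

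These errors grow geometrically along a branch, so their sum is of the order of the last one. Therefore $\|f-f_T\|_\infty\le C\sqrt{\ell/\lambda}\,m^{-r}\le\varepsilon_n$. ∎

It remains to prove Proposition 6.2. A useless split raises the penalised cost only by a constant factor, so an oracle inequality with an unspecified constant cannot exclude it. The noise bound in Lemma 6.1 is also too crude, because $\mathcal L(T)$ can be far larger than $\lambda|T|$. The next lemma replaces it.

For $i=2,3$ let $\Phi_i(A)=\min_T\{\mathcal L(T)+i\lambda|T|\}$, the minimum being over all trees on $A$. Fix a minimiser $T^\circ_A$ for $i=3$. For $T$ on $A$ put
$$
\mathcal M(T)=\mathcal L(T)+3\lambda|T|-\Phi_2(A)\ \ge\ \lambda|T| .
$$

**Lemma 6.3.** *With probability $1-o(1)$, for every admissible box $A$ and every admissible tree $T$ on $A$,*
$$
|\mathcal Z(T)-\mathcal Z(T^\circ_A)|\le CL\sqrt{\ell/\lambda}\;\mathcal M(T).
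$$

*Proof.* We use two properties of $\mathcal M$. First, for each node $B$,
$$
\lambda|T_B^\circ|\le\Phi_3(B)-\Phi_2(B)\le\mathcal M(T_B).
$$
Second, at a split $B=B'\cup B''$ we have $\Phi_2(B)\le\Phi_2(B')+\Phi_2(B'')$, and hence $\mathcal M(T_B)\ge\mathcal M(T_{B'})+\mathcal M(T_{B''})$. Summing level by level gives $\sum_B\mathcal M(T_B)\le(L+1)\mathcal M(T)$, where the sum is over all nodes.

Now telescope:
$$
\mathcal Z(T)-\mathcal Z(T_A^\circ)=\sum_{\text{splits}}\big[\mathcal Z(T^\circ_{B'})+\mathcal Z(T^\circ_{B''})-\mathcal Z(T^\circ_B)\big]+\sum_{\text{leaves}}\big[\mathcal Z(B)-\mathcal Z(T^\circ_B)\big].
$$
Each bracket has the form $\mathbb G(h)$, with $h$ determined by a box and possibly a direction. There are at most $e^{C\ell}$ such functions, so (6.2) applies.

At a split, let $U=T_B^\circ$, and let $V$ be the tree that joins $T^\circ_{B'}$ and $T^\circ_{B''}$. By optimality on $B$, and on each half, both $\mathcal L(U)-\mathcal L(U\vee V)$ and $\mathcal L(V)-\mathcal L(U\vee V)$ are at most $3\lambda|U||V|$. By (6.1) and the triangle inequality,
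$$
n\|h\|_2^2\le C\lambda|U||V|\le C\mathcal M(T_B)^2/\lambda .
$$
At a leaf, $\mathcal L(B)-\mathcal L(T_B^\circ)\le\mathcal M(B)+2\lambda|T_B^\circ|\le3\mathcal M(B)$. Since $\mathcal M(B)\ge\lambda$, the same bound on $n\|h\|_2^2$ holds.

Each bracket is thus at most $C\sqrt{\ell/\lambda}\,\mathcal M(T_B)$ in absolute value. Summing over nodes concludes the proof. ∎

*Proof of Proposition 6.2.* We have $\log\pi_A(T)=-\lambda(|T|-1)+O(\ell|T|)$. By Lemmas 6.1 and 6.3 there are constants $c_A$, not depending on $T$, such that
$$
\big|\log\Pi_A(T)-c_A+\mathcal L(T)+\lambda|T|\big|\le\tfrac12\eta\,\mathcal M(T),\qquad\eta=CL\sqrt{\ell/\lambda}\to0 .
$$
Consider the property
$$
\mathcal L(T)+\lambda|T|\le\mathcal L(T')+\lambda|T'|+\eta\{\mathcal M(T)+\mathcal M(T')\}\quad\text{for all admissible $T'$ on $A$.} \tag{6.6}
$$
A tree violating it has $\Pi_A(T)\le e^{-\eta\lambda|T|/2}$. There are at most $(4d)^N$ trees with $N$ leaves, and $\eta\lambda\gg\log(nd)$. So the violating trees have total mass $o(1/n)$. By (2.1) we may assume that (6.6) holds for the subtree at every node. The rest of the proof is deterministic.

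*Proof of (i).* Write $T$ for $T_A$, and let $T'$ attain $\Phi_2(A)$. This tree is admissible, because a box $B$ of depth $L$ has $\mathcal L(B)\le C\log^2n<\lambda$ and so is not split.

As $\mathcal M(T')=\lambda|T'|$, (6.6) gives $\mathcal M(T)-2\lambda|T|\le\eta\mathcal M(T)$. For large $n$ this yields
$$
\mathcal M(T)\le3\lambda|T|. \tag{6.7}
$$
Equivalently $\mathcal L(T)\le\Phi_2(A)$, which is (i).

*Proof of (ii).* Suppose some split along $j$ violates (ii). Then so does every split along $j$ below it. We may therefore choose the offending node $A=A'\cup A''$ so that the subtrees $T_0$ on $A'$ and $T_1$ on $A''$ contain no split along $j$.

Translate $A''$ onto $A'$. Let $f^0,f^1$ be the restrictions of $f_0$ to the two halves, now both functions on $A'$. Put
$$
g=\frac{f^0+f^1}2,\qquad o=\frac{f^0-f^1}2,\qquad\omega^2=n\|o\|_2^2\le c_0\lambda .
$$
Let $P_i$ denote averaging over the leaves of $T_i$. Stretching $T_i$ in direction $j$ gives an admissible tree $\tilde T_i$ on $A$ with $|T_i|$ leaves. Write $T=T_A$ and $\psi(t)=t\log t$. Then
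$$
\begin{aligned}
\frac{\mathcal L(\tilde T_0)+\mathcal L(\tilde T_1)}2-\mathcal L(T)
&=n\int_{A'}\big[\psi(P_0g+P_0o)-\psi(P_0g)+\psi(P_1g-P_1o)-\psi(P_1g)\big]\\
&\le n\int_{A'}o\,(\log P_0g-\log P_1g)+C\omega^2 .
\end{aligned}
$$
The inequality uses Taylor's formula and the self-adjointness of $P_i$.

Let $P_\vee$ denote averaging over $T_0\vee T_1$. By (i) at $A'$ and at $A''$, together with (6.1),
$$
n\|P_if^i-P_\vee f^i\|_2^2\le C\lambda|T_0||T_1|\le C\lambda|T|^2 .
$$
Hence $\sqrt n\|P_0g-P_1g\|_2\le C\sqrt\lambda|T|+2\omega$. The average increase of $\mathcal L$ is thus at most $C\omega\sqrt\lambda|T|+C\omega^2$. For $c_0$ small this is at most $\lambda|T|/4$.

The trees $\tilde T_0,\tilde T_1$ have on average $|T|/2$ leaves. So one of them, say $\tilde T$, satisfies
$$
\mathcal L(\tilde T)+\lambda|\tilde T|\le\mathcal L(T)+\lambda|T|-\lambda|T|/4 .
$$
Since $|\tilde T|\le|T|$, this implies $\mathcal M(\tilde T)\le\mathcal M(T)$. Now (6.6) and (6.7) give $1/4\le6\eta$, which is false for large $n$. ∎

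### 6.3 Proof of Theorem 3.2

From now on $d$ is fixed. For a bounded function $g$, a real number $m>0$ and a tree $T$ on $A$, let $g_T$ be the leafwise average of $g$ and put
$$
\mathcal K(T)=m\|g-g_T\|^2_{L^2(A)}+|T|,\qquad\mathcal K^*(A)=\min_T\mathcal K(T).
$$
When $A=[0,1)^d$ we also write $\mathcal K^*(g,m)$, which is nondecreasing in $m$. A tree is *$\Lambda$-efficient for $(g,m)$* if $\mathcal K(T_A)\le\Lambda\mathcal K^*(A)$ at every node $A$.

If a box $Q$ is contained in the root of $T$, the nonempty intersections of $Q$ with the leaves of $T$ form a tree $T|Q$. Its nodes are the boxes $A\cap Q$, for nodes $A$ meeting $Q$. The cost of its subtree at $A\cap Q$ is at most $\mathcal K(T_A)$.

**Proposition 6.4.** *Under* (P) *there is $\Lambda_n=n^{o(1)}$ such that, uniformly over densities $1/2\le f_0\le3/2$,*
$$
E_{f_0}\Pi[T\text{ is $\Lambda_n$-efficient for }(f_0,n)\mid X]\to1 .
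$$

**Proposition 6.5.** *In each case of Theorem 3.2 there is $C$ with the following property. For every $\delta>0$ there is $\epsilon>0$ such that, for all large $m$, some function $g$ of $(x_j)_{j\in S}$ satisfies:*

- *$\int g=0$, $\|g\|_\infty\le C$, and the Hölder condition of $\mathcal G$ holds with constant $C$;*
- *every $m^\epsilon$-efficient tree for $(g,m)$ has a leaf on which $g$ oscillates by at least $m^{-\rho-\delta}$.*

*In case* (a), *$g$ is constant on the leaves of a finite tree.*

To prove (3.1), apply Proposition 6.5 with $\delta/2$. Take $f_{0,n}=1+c_1g$ and $m=c_1^2n$, with $c_1$ small enough that $f_{0,n}\in\mathcal G$ and $1/2\le f_{0,n}\le3/2$. The costs for $(f_{0,n},n)$ and $(g,m)$ coincide, and $\Lambda_n\le m^\epsilon$ eventually. A posterior draw is constant on leaves. When its tree is efficient, it is therefore at distance at least $c_1m^{-\rho-\delta/2}/2$ from $f_{0,n}$. This proves (3.1).

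For the last statement of the theorem we choose dyadic numbers $\tau_l$ and integers $n_l$ recursively, with $\tau_1=1/2$ and $\tau_{l+1}\le\min(\tau_l/2,1/n_l)$. The boxes $Q_l=\{x_j\in[\tau_l,2\tau_l)\text{ for }j\in S\}$ are disjoint.

Let $g_l$ and $\epsilon_l$ come from Proposition 6.5 with $\delta=1/l$ and $m_l=c_1^2\tau_l^{2+s}n_l$. Let $f_0-1$ be an affine copy of $c_1\tau_lg_l$ on each $Q_l$, and zero elsewhere. Then $f_0\in\mathcal F^{\rm dy}$ for $c_1$ small.

At sample size $n_l$, the copies with index below $l$ are step functions fixed before $n_l$ is chosen. Those with index above $l$ contribute at most $C$ to any cost. So every box $A$ meeting $Q_l$ has $\mathcal K^*(A)\le\mathcal K^*(A\cap Q_l)+C_l$, where $C_l$ does not depend on $n_l$.

Consequently, if $T$ is $\Lambda_{n_l}$-efficient, then $T|Q_l$ is $(1+C_l)\Lambda_{n_l}$-efficient. Choose $n_l$ so large that this factor is at most $m_l^{\epsilon_l}$ and $c_1\tau_l/2\ge n_l^{-1/l}$. Then the error is at least $n_l^{-r-2/l}$, with expected posterior probability tending to one. ∎

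*Proof of Proposition 6.4.* We may assume $b_n\ge\log^2n$. Note that $\ell\asymp\log n$. Fix an admissible box $A$ and write $\mathcal K^*=\mathcal K^*(A)\ge1$.

*Normalising constant.* Take an optimal tree on $A$ and truncate it at depth $L$. Each new leaf adds at most $n2^{-L}\le2\log^2n$ to the cost. Then extend all shallow leaves to depth $l_0$, which adds at most $b_n$ leaves. The resulting tree $T'$ is admissible and has $\mathcal K(T')\le Cb_n\mathcal K^*$. By (P) and Lemma 6.1,
$$
\pi_A(T')W_A(T')\ge\exp(-Cb_n^2\mathcal K^*). \tag{6.8}
$$

*Size.* Let $y=(L+1)^{-2}$ and $e^t=1+y$. Let $1+x_i$ be the maximum of $\sum_T\pi_B(T)e^{t|T|}$ over boxes $B$ of depth $L-i\ge l_0$. Then $x_0=y$, and $p\le1/2$ gives $x_{i+1}\le x_i+y/2+x_i^2/2$. By induction $x_i\le(i+1)y\le1$.

Above depth $l_0$ the bound is at most squared at each level, so $\sum_T\pi_A(T)e^{t|T|}\le2^{b_n}$. We now use $E_{f_0}W_A(T)=1$ and Markov's inequality, as in [2]. With probability $1-o(1)$,
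$$
\sum_T\pi_A(T)e^{t|T|}W_A(T)\le e^{Cb_n}\quad\text{for all admissible }A.
$$
Since $t\ge c/b_n$, this and (6.8) give $\Pi_A(|T|>C_1b_n^3\mathcal K^*)\le e^{-b_n^2}$ for $C_1$ large.

*Loss.* By Lemma 6.1, $\log W_A(T)\le-\mathcal L(T)/2+C\ell|T|$. Together with (6.8), this shows that for $C_2$ large the trees with $|T|\le C_1b_n^3\mathcal K^*$ and $\mathcal L(T)>C_2b_n^4\mathcal K^*$ have $\Pi_A$-mass at most $e^{-b_n^2}$.

By (2.1), the proposition holds with $\Lambda_n=Cb_n^4$. ∎

### 6.4 Proof of Proposition 6.5

We treat two regimes together. Each has an integer $k$, an exponent $\kappa<1$ and a 1-periodic profile $\varphi$ with $\varphi(t+1/2)=-\varphi(t)$.

- In the *dyadic regime*, used for (a), $k=1$, $\kappa=0$ and $\varphi=1$ on $[0,1/2)$.
- In the *continuous regime*, used for (b) and (c), $\kappa=(k+2)/(k+4)$ and $\varphi(t)=\min(8t,1,4-8t)$ on $[0,1/2]$. In case (b) we take $k=1$.

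"Hölder" refers to the dyadic or the ordinary condition accordingly. Fix disjoint sets $Y,Z\subset S$ of size $k$, and fix $y\in Y$ and $z\in Z$.

**Blocks.** Take a set $R\subset S$ of at most $k+2$ directions, with dyadic widths $w_j\le1$. A *cell* is a box with sides $w_j$ for $j\in R$ and side $1$ otherwise. Let $\bar w$ be its volume, and let $\Omega$ be a union of cells. A *block* of amplitude $\xi$ is the function
$$
u(x)=\xi\,1_\Omega(x)\prod_{j\in R}\varphi(x_j/w_j).
$$
It has mean zero. If $\xi\le w_j^{\alpha_j}$ for all $j\in R$, it is Hölder with an absolute constant. Its *core* $\Omega^\circ=\{|u|=\xi\}$ has volume at least $2^{-|R|}|\Omega|$.

The optimal cost of $(u,m)$ on one cell is at most
$$
C(1+m\xi^2\bar w)^\kappa. \tag{6.9}
$$
In the dyadic regime, $2^{|R|}$ leaves represent $u$ exactly. In the continuous regime, a grid with $G$ steps in each direction of $R$ costs at most $G^{|R|}+Cm\xi^2\bar wG^{-2}$, and we optimise over powers of two.

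Say that a box $B$ *crosses* $u$ if $h_j(B)\ge w_j$ for some $j\in R$.

**Lemma 6.6.** *Suppose $m\xi^2\bar w=1/\theta$. If $B$ crosses $u$, or if $|B|\le2\theta\bar w$, then for every constant $c_B$,*
$$
1+m\int_{B\cap\Omega}(u-c_B)^2\ge\frac{|B\cap\Omega^\circ|}{2\theta\bar w}.
$$

*Proof.* If $|B|\le2\theta\bar w$, the right side is at most one. Suppose $B$ crosses $u$ in direction $j$. Exchanging the two halves of each cell in that direction preserves $B\cap\Omega^\circ$ and changes the sign of $u$. So the integral is at least $\xi^2|B\cap\Omega^\circ|$. ∎

**The induction statement.** For $Y\cup Z\subset D\subset S$, let $H(D,\rho)$ be the following statement. There is $C$ such that for every $\delta>0$ there is $\epsilon\in(0,\delta)$ such that, for all large $m$, some function $g$ satisfies (H1)–(H3).

(H1) The function $g$ depends only on $(x_j)_{j\in D}$, has mean zero, is bounded by $C$ and is Hölder with constant $C$. In the dyadic regime it is constant on the leaves of a finite tree. In the continuous regime its periodic extension is Hölder with constant $C$ and vanishes where $x_y$ or $x_z$ is an integer.

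(H2) $\mathcal K^*(g,\bar m)\le m^\delta\bar m^\kappa$ for all $\bar m\ge m$.

(H3) Every $m^\epsilon$-efficient tree for $(g,m)$ has a leaf on which $g$ oscillates by at least $m^{-\rho-\delta}$.

The trees in (H3) may split any of the $d$ coordinates. As before, $q_j=2\alpha_j/(1+2\alpha_j)$.

**Lemma 6.7 (starting points).** *In the dyadic regime, $H(\{y,z\},q_yq_z/2)$ holds. In the continuous regime, $H(Y\cup Z,1/2)$ holds, and so does case* (b) *of Proposition 6.5.*

*Proof.* Let $\theta\asymp m^{-t}$ be dyadic, with $t>0$ small in terms of $\delta$, and put $\epsilon=t(1-\kappa)/2$.

*The statement $H(Y\cup Z,1/2)$.* Let $g$ be the block with $R=\{y,z\}$, $w_y=\theta$, $w_z=1$, $\Omega=[0,1)^d$ and $\xi=m^{-1/2}$. Property (H1) is clear, and (H2) follows from (6.9).

Since $\mathcal K^*(g,m)\le2$, an efficient tree has at most $2m^\epsilon$ leaves. Those with $h_y<\theta$ cover a volume at most $2m^\epsilon\theta=o(1)$. So some leaf with $h_y\ge\theta$ meets the core, and $g$ oscillates by $2\xi$ on it.

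*The other two statements.* We take $g=u+u'$, where $u$ and $u'$ are the following blocks.

Let $w$ be the smallest dyadic number with $m\theta w^{1+2\alpha_y}\ge1$. The block $u$ has $R=\{y\}$, width $w$, amplitude $(m\theta w)^{-1/2}\le w^{\alpha_y}$ and support $\Omega=\{x_y<Nw\}$. Here $N=\theta^{-2}$ in the dyadic regime and $N=1/w$ in the continuous one.

Let $w'$ be the largest dyadic number with $mw\,(w')^{1+2\alpha_z}\le\theta$. The block $u'$ has $R=\{z\}$, width $w'$ and amplitude
$$
\xi'=(w')^{\alpha_z}=m^{-q_yq_z/2+O(t)}.
$$
It has one cell at the start of each dyadic interval of length $\theta$. For $t$ small, $Nw\le1$ and $w'\le\theta$. By construction, $m\int(u')^2\le1$ over each cell of $u$.

We first bound the optimal cost. On $\Omega$, approximate $u$ cell by cell and ignore $u'$. By (6.9) this costs at most $CN\theta^{-\kappa}$. In the dyadic regime, the complement of $\Omega$ consists of at most $\log_2m$ slabs, and on each of them $u'$ is represented exactly with $C\theta^{-1}\log m$ leaves. In both regimes, therefore, $\mathcal K^*(g,m)\le CN\theta^{-\kappa}$. In the dyadic regime $g$ itself is represented exactly with $C\theta^{-3}\log m\le m^\delta$ leaves, which gives (H2).

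Suppose every leaf of $T$ has $h_z<\theta$. Then every leaf either crosses $u$ or has volume at most $\theta w$. Summing Lemma 6.6 over the leaves gives
$$
\frac N{4\theta}\le|T|+m\int_\Omega(u-g_T)^2\le2\mathcal K(T)+2N .
$$
For large $m$ this is incompatible with $m^\epsilon$-efficiency. So an efficient tree has a leaf with $h_z\ge\theta$. Along direction $z$ in this leaf, $u$ is constant and $u'$ takes both values $\pm\xi'$. ∎

**Lemma 6.8 (adding a coordinate).** *Assume $H(D,\rho)$ and let $i\in S\setminus D$. Put $\bar\alpha=\max_{j\in Y\cup Z}\alpha_j$ and*
$$
\gamma=\min\Big\{\frac{1-\kappa}{1+2\alpha_i},\ 1-\kappa-\frac{2\bar\alpha\kappa}k\Big\}.
$$
*If $\gamma>0$, then $H(D\cup\{i\},(1-\gamma)\rho)$ holds.*

*Proof.* We hide a tiled copy of the previous function next to two blocks. The blocks are arranged so that an efficient tree must separate them by splits along $i$ before it refines any other direction much.

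*Step 1: construction.* Given $\delta$, let $\delta'>0$ be small in terms of $\delta$, $\gamma$ and $\rho$. Let $\epsilon'<\delta'$ be given by $H(D,\rho)$ for $\delta'$. Put
$$
t=\frac{(1-\gamma)\epsilon'}{2d+2},\qquad\epsilon=\frac{t(1-\kappa)}2,
$$
and choose dyadic numbers
$$
\theta\asymp m^{-t},\qquad w\asymp m^{-(\kappa+2\delta')/k},\qquad v\asymp m^{-\gamma+8\delta'}.
$$
Let $m'=2v\theta^{d+1}m$. For large $m$ we have $w\le\theta$ and $m^{1-\gamma}\le m'\le m^{1-\gamma+8\delta'}\le m$. Let $g'$ be given by $H(D,\rho)$ at $m'$, extended periodically.

A *tile* is a box with side $\theta$ in each direction other than $i$, and side $1$ in direction $i$. A tile is *active* if $\lfloor x_y/\theta\rfloor$ and $\lfloor x_z/\theta\rfloor$ are both even on it. Let $\tilde g(x)=\theta g'(x/\theta)$ on active tiles and $\tilde g=0$ elsewhere. This function does not depend on $x_i$.

Define two blocks as follows.

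- The block $u_1$ has width $v$ in direction $i$, width $w$ in the directions of $Y$, and width $1$ in direction $z$. Its support is $\Omega_1=\{x_i<v,\ \lfloor x_y/\theta\rfloor\text{ odd}\}$.
- The block $u_2$ has width $v$ in direction $i$, width $w$ in the directions of $Z$, and width $1$ in direction $y$. Its support is $\Omega_2=\{v\le x_i<2v,\ \lfloor x_z/\theta\rfloor\text{ odd}\}$.

Each has $N=w^{-k}/2\asymp m^{\kappa+2\delta'}$ cells, of volume $\bar w=vw^k$. Their common amplitude $\xi$ is defined by $m\xi^2\bar w=1/\theta$, so that
$$
\xi^2\le Cm^{-(1-\kappa-\gamma)-5\delta'}.
$$
The two terms in the definition of $\gamma$ give, respectively, $\xi\le v^{\alpha_i}$ and $\xi\le w^{\bar\alpha}$ for large $m$.

Set $g=\tilde g+u_1+u_2$. The three terms have disjoint supports, and each satisfies (H1) for $D\cup\{i\}$. For $\tilde g$, rescaling does not increase the Hölder constant because $\alpha_j\le1$. In the continuous regime, $g'(x/\theta)$ vanishes on the faces between active and inactive tiles. Hence $g$ satisfies (H1).

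*Step 2: optimal cost.* Split along $i$ to obtain the slabs $\{x_i<v\}$ and $\{v\le x_i<2v\}$, together with at most $\log_2m$ further slabs. Cut the first slab into strips of width $\theta$ along $y$, and the second into strips of width $\theta$ along $z$. Cut the odd strips into the cells of $u_1$ or $u_2$. Cut the even strips and the remaining slabs along the tiles.

On each piece of a tile, $g$ is either zero or a rescaled copy of $\theta g'$. With parameter $\bar m\ge m$, such a piece costs at most $\mathcal K^*(g',\bar m)\le m^{\delta'}\bar m^\kappa$. Using (6.9) for the cells,
$$
\mathcal K^*(g,\bar m)\le C\theta^{-d}(\log m)\,m^{\delta'}\bar m^\kappa+CN\Big(\frac{\bar m}{m\theta}\Big)^\kappa\le CN\theta^{-\kappa}\Big(\frac{\bar m}m\Big)^\kappa. \tag{6.10}
$$
The right side is at most $Cm^{3\delta'}\bar m^\kappa$, which proves (H2).

*Step 3: an efficient tree has a thin node.* Let $T$ be $m^\epsilon$-efficient for $(g,m)$. We claim that $T$ splits along $i$ some node whose $i$-th interval is $[0,4v)$ and whose other sides are all at least $4\theta$.

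Suppose not. Descend from the root, keeping only nodes that meet the slab $\{x_i<4v\}$. Stop at leaves, and at nodes that have a side equal to $2\theta$ in a direction other than $i$. The stopping nodes $E$ are disjoint and cover the slab. By our assumption, the $i$-th interval of each contains $[0,4v)$. Their other sides are at least $2\theta$.

For each $E$, Lemma 6.6 applies to all leaves of $T_E$ with one of the two blocks.

- If $E$ is a leaf, it crosses both blocks in direction $i$.
- If $h_j(E)=2\theta$ with $j\notin Y\cup\{i\}$, a leaf of $T_E$ that does not cross $u_1$ has volume at most $2\theta vw^k$.
- If $h_j(E)=2\theta$ with $j\in Y$, then $j\notin Z$, and the same holds for $u_2$.

Since $g=u_l$ on $\Omega_l$, we obtain
$$
\mathcal K(T_E)\ge\frac{\min_{l=1,2}|E\cap\Omega_l^\circ|}{2\theta\bar w}.
$$
Let $U=\{x_y,x_z\in[1/8,1/4)\}$, on which $\varphi(x_y)=\varphi(x_z)=1$. Let $\sigma(E)$ be the $(d-1)$-dimensional volume of the projection of $E\cap U$ along direction $i$.

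If $E\cap U$ is nonempty, its sides in the directions other than $i$ are at least $2\theta$. It therefore contains whole periods of both patterns, and $|E\cap\Omega_l^\circ|\ge2^{-k-2}v\,\sigma(E)$ for $l=1,2$. As $\sum_E\sigma(E)=1/64$, it follows that $\mathcal K(T)\ge cN/\theta$.

By (6.10), however, efficiency gives $\mathcal K(T)\le Cm^\epsilon N\theta^{-\kappa}=o(N/\theta)$. This contradiction proves the claim.

*Step 4: induction.* The upper child $B$ of the node found in Step 3 has $i$-th interval $[2v,4v)$, and its other sides are at least $4\theta$. On $B$ we have $g=\tilde g$. Moreover, $B$ contains a box $Q$ that is the intersection of $\{2v\le x_i<4v\}$ with an active tile.

Let $A$ be a node of $T_B$ that meets $Q$. Then $A$ is a regular grid of at most $\theta^{-d}$ translates of $A\cap Q$. On each of them, $g$ is either zero or a translate of its restriction to $A\cap Q$. Hence $\mathcal K^*(A)\le\theta^{-d}\mathcal K^*(A\cap Q)$, and $T_B|Q$ is $m^\epsilon\theta^{-d}$-efficient.

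Map $Q$ affinely onto $[0,1)^d$. The pair $(g,m)$ then has the same costs as $(g',\theta^2m|Q|)=(g',m')$. Our choice of $t$ ensures that $m^\epsilon\theta^{-d}\le(m')^{\epsilon'}$ for large $m$.

By (H3) for $g'$, some leaf of $T_B|Q$, and hence some leaf of $T$, carries an oscillation of $g$ of at least
$$
\theta\,(m')^{-\rho-\delta'}\ge m^{-(1-\gamma)\rho-\delta},
$$
provided $\delta'$ is small enough. This is (H3) for $g$. ∎

We can now finish the proof of Proposition 6.5. In the dyadic regime, Lemma 6.8 has $1-\gamma=q_i$. Starting from Lemma 6.7 and adding the other $s-2$ coordinates gives $H(S,q_S/2)$, which is case (a). Case (b) is part of Lemma 6.7. In case (c), the $\gamma$ of Lemma 6.8 is that of Theorem 3.2. Adding $s-2k$ coordinates to $H(Y\cup Z,1/2)$ gives $\rho=\frac12(1-\gamma)^{s-2k}$. ∎

### 6.5 Proof of Theorem 3.4

The criterion is additive over leaves, so the subtree of $\hat T$ at each node $A$ maximises it on $A$. By (6.4) and Lemma 6.1, the criterion on $A$ equals
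$$
-\mathcal L(T)+\mathcal Z(T)-\lambda|T|+O(\ell|T|),
$$
up to a term that does not depend on $T$.

Under the assumptions of Theorem 3.1, Lemma 6.3 then gives (6.6) at every node. So conclusions (i) and (ii) of Proposition 6.2 hold for $\hat T$. The shape and bias bounds of Section 6.2 follow, and (6.3) controls the empirical heights.

For the lower bounds, take $\lambda\ge C\log n$ with $C$ large. The second part of Lemma 6.1 gives
$$
\mathcal L(\hat T_A)+\lambda|\hat T_A|\le3\{\mathcal L(T')+\lambda|T'|\}
$$
for every admissible $T'$ on $A$. Choosing for $T'$ an optimal tree truncated at depth $L$ shows that $\hat T$ is $C\lambda\log^2n$-efficient. Proposition 6.5 then applies as in Section 6.3. ∎
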